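\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theo}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lem}{Lemma}[section]
\newtheorem{fact}{Fact}[section]
\newtheorem{defi}{Definition}[section]
\newcommand{\CC}{\mathbb{C}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\Dr}{\mathcal{D}}
\newcommand{\Gl}{\mathcal{G}_{\ell}}
\newcommand{\eps}{\varepsilon}
\newcommand{\pv}{\mathrm{p.v.}\!}
\DeclareMathOperator{\ath}{artanh}

\title{Negative Drift}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine the sign of the drift for critical circle coverings with
Fibonacci dynamics. For every odd order $\ell\geq 3$ of the critical
point, the drift of the fixed point of renormalization satisfies
$\vartheta(\ell)<-1/20$. In particular the limit drift, which Levin and
\'Swi\k{a}tek proved to exist, is negative. We deduce that Fibonacci
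coverings have no wild attractor, however high the order of the critical
point, and that the non-escaping Cantor sets of the associated
two-branch maps have zero length. The proof needs no computer assistance.
\end{abstract}

\section{Introduction.}
A Cantor set is a wild attractor of a one-dimensional map if the points
attracted to it form a set which is meagre and yet has positive Lebesgue
measure. The first examples, due to Bruin, Keller, Nowicki and
van Strien~\cite{bkns}, are the post-critical sets of Fibonacci unimodal
maps whose critical point has large order $\ell$. Their method treats the
passage of an orbit between scales as a random walk and shows that the
walk drifts towards the critical point. More recently, Dudko and
Gaidashev~\cite{dg} showed with computer assistance that the attractor is
absent for $\ell=3.8$ and present for $\ell=5.1$, and Ji~\cite{ji} found
wild attractors for symmetric Fibonacci bimodal maps.

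The same question for Fibonacci critical coverings of the circle has been
harder. For $\ell\leq 2$ and negative Schwarzian derivative there is decay
of geometry and an absolutely continuous invariant
probability~\cite{cnv}. For odd $\ell\geq3$, Levin and \'Swi\k{a}tek
proved that the renormalizations converge to a fixed point
$H_\ell$~\cite{lsuniv}. In~\cite{lsdrift} they reduced the question for
$H_\ell$ to the sign of a number $\vartheta(\ell)$, the drift. Their main
theorem says that $\vartheta(\ell)$ has a finite limit as
$\ell\to\infty$, given by a contour integral; see~\cite{lsfeig} for a
complex analogue. The sign was left open. A numerical estimate announced
in~\cite{sem} indicates that the limit is negative, but we know of no
earlier proof of the sign, either in the limit or for a single $\ell$.

Theorem~\ref{theo:drift} below states that
\[ \vartheta(\ell)<-\frac{1}{20}\quad\mbox{for every odd }\ell\geq3\;.\]
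Theorem~\ref{theo:wild} passes from the fixed point to all maps of its
class: none has a wild attractor, and whenever the non-escaping set is a
Cantor set its length is zero. This settles the wild attractor problem
of~\cite{lsdrift} for the whole class considered there. The constant
$1/20$ is not meant to be sharp, and non-integer orders are not treated.

The drift is the difference of two sums, both large when $\ell$ is large.
Instead of estimating them separately, we compare the distribution
function of the invariant measure with a coboundary, for which the
cancellation is exact. We start from an identity for the invariant
density found in~\cite{lsdrift}. The comparison is made with Pick
functions, whose use for equations of renormalization goes back to
Epstein, see~\cite{ee}. For unimodal maps, the passage from a fixed point
to its whole class was made by Moreira and Smania~\cite{ms}. We give a
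direct argument for coverings.

\paragraph{The class of dynamics.}
Throughout, $\ell\geq3$ is an odd integer. Following~\cite{lsdrift}, a map
$g\in\Gl$ consists of two increasing branches which send open intervals
$I^0\ni0$ and $I^{-1}$ onto an open interval $I$. The closures of $I^0$
and $I^{-1}$ are disjoint and lie in $I$, and each branch is the $\ell$-th
power of a $C^3$ diffeomorphism. A point \emph{escapes} if one of its
iterates is undefined. The compact set of points which do not escape is
denoted by $K_g$.

The map has \emph{Fibonacci combinatorics} if the orbit of the critical
value $0$ is ordered like an orbit of the golden mean rotation. Such maps
arise from Fibonacci critical circle coverings as first return maps,
written in the coordinate $x^\ell$~\cite{lsuniv}. We normalize them by
$g(0)=1$. The first return map to $I^0$, restricted to the points which
return in one or two steps, is again of this type. After a linear
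normalization it is the renormalization ${\cal R}g$.

\begin{fact}[\cite{lsuniv}, as stated in~\cite{lscommon,lsdrift}]
\label{fact:conv}
There are $\tau<-1$ and a Fibonacci map $H_\ell\in\Gl$ with branches
$\phi$ and $\tau\phi\tau^{-1}$ such that $\phi(0)=1$ and
$\tau^{-1}\phi\tau=(\tau\phi\tau^{-1})\circ\phi$. For every Fibonacci map
$g\in\Gl$, the maps ${\cal R}^ng$ converge to $H_\ell$ uniformly on the
domain of $H_\ell$.
\end{fact}
We only use convergence on compact subsets of that domain.

\begin{fact}[\cite{lscommon}, Lemma 2.1]\label{fact:eps}
There are points $\tau<\tau^2X<x_0<1/\tau<X<0$ with $\phi(x_0)=0$ and
$\phi(X)=\tau X$, such that $\phi$ continues to a real-analytic
homeomorphism of $(\tau^2X,\tau x_0)$ onto $(-\infty,\tau^2)$. One has
$\phi=E^\ell$, where $E$ is a diffeomorphism whose inverse continues to a
holomorphic self-map of the upper half-plane. Moreover,
$\phi(1/\tau)=\tau^{-2}$ and $\phi'(1/\tau)=1$. The map
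$G=\tau^{-1}\phi\tau^{-1}$ satisfies $\phi\circ G=\tau^{-2}\phi$. It has
a strictly repelling fixed point at $\tau^2X$ and a fixed point with
multiplier $|\tau|^{-2/\ell}$ at $x_0$.
\end{fact}

\paragraph{The drift.}
Let $J=(\tau^2X,X)$. For all but countably many $x\in J$ there is a unique
integer $m(x)$ with $\Phi(x):=\tau^{-m(x)}\phi(x)\in J$. The values of $m$
are the even integers and the negative odd integers. Every branch of
$\Phi$ is onto $J$. Its inverse continues univalently to the slit plane
over $(\tau,0)$, with values in the slit plane over $(\tau^2X,0)$. By the
Folklore Theorem, $\Phi$ has an ergodic invariant probability $\mu$ whose
density is bounded away from $0$ and $\infty$ and is the $L^1$ limit of
the push-forwards of the constant density. The function $m$ is
integrable~\cite{lsdrift}, and the \emph{drift} is
\[ \vartheta(\ell)=-\int_J m\,d\mu\;. \]

\begin{fact}[\cite{lsdrift}, Theorem 1]\label{fact:limit}
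The limit $\vartheta(\infty)=\lim_{\ell\to\infty}\vartheta(\ell)$ exists
and is finite.
\end{fact}

\section{Induced Dynamics and Invariant Densities}

\paragraph{Pick functions.}
A real function on an open interval $Y$ is a \emph{Pick function} if it
continues holomorphically to $\CC_Y=Y\cup(\CC\setminus\RR)$, with
non-negative imaginary part in the upper half-plane. We use three standard
consequences of the Nevanlinna representation and Montel's theorem,
see~\cite{don}.
\begin{itemize}
\item[(P1)] A positive Pick function on $(-\infty,b)$ has the form
$p(w)=c+\int_{[b,\infty)}\frac{d\nu(t)}{t-w}$ with $c\geq0$, $\nu\geq0$.
Hence $p$ is convex, $1/p$ is concave, and $0\leq p'/p\leq 1/(b-w)$.
\item[(P2)] If $p$ is a Pick function on $(-1,1)$, then
$(p(z)-p(-z))/z$ has the form $\int_{[-1,1]}\frac{d\nu(s)}{1-s^2z^2}$. It
is therefore non-decreasing for $0<z<1$.
\item[(P3)] If Pick functions on $Y$ converge pointwise on a subinterval,
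then they converge almost uniformly on $\CC_Y$ to a Pick function.
\end{itemize}

\subsection{The inverse branches.}
Put $T=|\tau|$, $L=\log T$, $\alpha=T^{1/\ell}$ and $\lambda=\alpha^2$.
Until the end of Section~\ref{sec:unif} we reverse the real line, so that
$J$ becomes $(x_*,a)$, where
\[ a=-\tau^2X,\qquad x_*=a/T^2 \;.\]
We also write $q=-x_0$, $\kappa=a/T<1$, $w_*=\kappa^{1/\ell}$ and
$u=-E^{-1}$. By Fact~\ref{fact:eps}, $a-u$ is a positive Pick function on
$(-\infty,\lambda)$ which vanishes at $-\infty$, and
\begin{equation}\label{equ:values}
u(0)=q,\quad u(1/\lambda)=\frac1T,\quad
u'(1/\lambda)=-\frac{\ell\lambda}{T^2},\quad u(w_*)=x_*,\quad u(1)=0\;.
\end{equation}
The inverse branches of $\Phi$ are
\[ \psi_m(x)=u\bigl(-(-\alpha)^m x^{1/\ell}\bigr),\qquad 0<x<T\;.\]

\paragraph{Associated dynamics.}
Define
\[ h(x)=T^2u\bigl((x/T)^{1/\ell}\bigr),\qquad 0<x<T^3\;.\]
Then $-h$ is a Pick function, $h(0+)=T^2q<T^3$, $h(a)=a$ and $h(T)=0$. The
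equation $\phi\circ G=\tau^{-2}\phi$ reads
$u(\lambda w)=-Tu(\alpha u(w)^{1/\ell})$ for $w<1$. Applying it twice gives
\begin{equation}\label{equ:lin}
h^2(u(w))=u(\lambda w),\qquad w<1\;,
\end{equation}
where $h^2=h\circ h$. So $h^2$ is the inverse of $G$, and $|h'(a)|<1$. The
points $q$ and $q':=h(q)$ form a cycle of period two, with
\[ x_*<q<a<q'<T,\qquad h'(q)h'(q')=\lambda\;.\]

The following bounds are proved in Section~\ref{sec:real}.
\begin{prop}\label{prop:real}
One has $1/3<\kappa<3/5$, $L>0.42$ and $h(x_*)<(3+1/\lambda)a$. If
$\ell=3$ then $\lambda<9$, and if $\ell\geq5$ then $L<5/2$.
\end{prop}

\subsection{The invariant density.}
\begin{lem}\label{lem:F}
The function $F(x)=-\mu([x,a))$, $x\in J$, continues to a Pick function on
$(0,T)$. The function $V=-F\circ u$ is a positive Pick function on
$(-\infty,1)$ with $V(-\infty)=0$ and $V(w_*)=1$. For $0<x<T$ and
$\xi=x^{1/\ell}$,
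\begin{equation}\label{equ:inv}
F(x)=-\sum_{k\in\ZZ}V(-\lambda^k\xi)+\sum_{k\geq0}V(\alpha^{-2k-1}\xi)\;,
\end{equation}
where from each term one subtracts its value at $x=a$.
\end{lem}
\begin{proof}
Let $F_n$ be the primitive, vanishing at $a$, of the $n$-th push-forward of
the constant density. Then
$F_{n+1}=\sum_m(-1)^m[F_n\circ\psi_m-F_n(\psi_m(a))]$ on $J$. If $F_n$ is a
Pick function on $(0,T)$, then so is every term of this series, and so is
$F_{n+1}$ by (P3). Since $F_0$ is linear and $F_n\to F$ on $J$, (P3) shows
that $F$ is a Pick function. The properties of $V$ follow.
Formula~(\ref{equ:inv}) is the invariance of $\mu$ on $J$, and it extends
to $(0,T)$ by (P3).
\end{proof}

For an increasing function $W$ on $(0,T^3)$ we write
\[ N_W(w)=W(h(u(w)))-W(u(w)),\qquad w<1\;.\]

\begin{defi}\label{defi:log}
Let $\eps=0.016$ if $\ell=3$ and $\eps=10^{-4}$ if $\ell\geq5$. A function
$W$ on $(0,\infty)$ is \emph{almost logarithmic} if
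\[ W(x)-W(\tilde x)=\int_0^\infty
\Bigl(\frac1{\tilde x+t}-\frac1{x+t}\Bigr)v(t)\,dt
\quad\mbox{with }\ |v-1|\leq\eps\;.\]
\end{defi}
Such a $W$ is a Pick function, and its increments are between $1-\eps$ and
$1+\eps$ times those of $\log$.

\begin{lem}\label{lem:split}
One has $V=cN_{W_0}+N_{W_1}$, where $c>0$, $W_0$ is almost logarithmic,
and $N_{W_1}/N_{\log}$ is positive and non-increasing.
\end{lem}
\begin{proof}
Let $W(x)=F(x/T^2)$. Replacing $x$ by $x/T^2$ in~(\ref{equ:inv}) changes
the right-hand side only by a constant and by the removal of the term
$V(\xi/\alpha)=-W(h(x))$. Comparing values at $a$, we get
\[ F=W-W\circ h,\qquad\mbox{so}\qquad V=N_W\;.\]
(This is an integrated form of the identity in Section 3.1
of~\cite{lsdrift}.) Up to a constant, $W=cW_0+W_1$, where $cW_0$ is the
first series in~(\ref{equ:inv}) and $W_1$ is the second one without its
term $k=0$. By (P1), $V(w)=\int_{[1,\infty)}d\nu(t)/(t-w)$.

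\emph{The function $W_0$.} Up to constants, $cW_0$ is a positive
superposition of the sums $\sum_k\omega(T^{2k}x/t^\ell)$, where
$\omega(x)=x^{1/\ell}/(1+x^{1/\ell})$. By Stieltjes inversion,
\[ \omega(x)=\int_0^\infty\frac{x}{x+t}\,
\chi\Bigl(\frac{\log t}{\ell}\Bigr)\frac{dt}{t},\qquad
\chi(y)=\frac{\sin(\pi/\ell)}{2\pi(\cosh y+\cos(\pi/\ell))}\;.\]
So the density which represents $cW_0$ as in Definition~\ref{defi:log} is a
positive superposition of translates of $\sum_k\chi(y+k\log\lambda)$, where
$y=\ell^{-1}\log t$. We choose $c$ to be its mean value. We have
$\int\chi(y)e^{isy}dy=\sinh(\pi s/\ell)/\sinh\pi s$, and for $s>0$
\[ \frac{\ell\sinh(\pi s/\ell)}{\sinh\pi s}\leq
\frac{3\sinh(\pi s/3)}{\sinh\pi s}\leq 3e^{-2\pi s/3}\;.\]
By Poisson summation,
\[ |v-1|\leq 6\sum_{n\geq1}\exp\Bigl(-\frac{4\pi^2n}{3\log\lambda}\Bigr)\;.\]
Proposition~\ref{prop:real} gives $\log\lambda<\log9$ for $\ell=3$ and
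$\log\lambda<1$ for $\ell\geq5$. The bound is then less than $0.0152$ and
$2\cdot10^{-5}$, respectively.

\emph{The function $W_1$.} Up to constants, $W_1$ is a positive
superposition of the functions $1/(t-\xi)$ with $t\geq\alpha^3$. In the
coordinate $\xi$ the map $h$ becomes
$\bar h(\xi)=\lambda u(\xi/\alpha)^{1/\ell}$, with the fixed point
$\xi_a=a^{1/\ell}$. Write $\xi'=\bar h(\xi)$. Since $u$ is decreasing, it is
enough to show that
\begin{equation}\label{equ:prod}
\frac{\xi'-\xi}{\log(\xi'/\xi)}\cdot\frac1{(t-\xi)(t-\xi')}
\end{equation}
is non-decreasing for $0<\xi<\xi_a$.

Put $b=\xi_a-\xi$, $b'=\xi'-\xi_a$ and $d=t-\xi_a$. We have
$\bar h<\lambda\xi_a<t$, so $t-\bar h$ is a positive Pick function on
$(-\infty,\alpha)$ and its reciprocal is concave. Compare the slopes of the
reciprocal at $\xi$, over $[\xi,\xi_a]$, and at $\xi_a$. Since
$|\bar h'(\xi_a)|<1$,
\[ \frac{|\bar h'(\xi)|}{(d-b')^2}\leq\frac{b'}{bd(d-b')}\leq\frac1{d^2}\;.\]
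The second inequality is equivalent to $b'/(bd)\leq1/(d+b)$. The first one
then gives
\[ |\bar h'(\xi)|\leq\frac{d-b'}{d+b}=\frac{t-\xi'}{t-\xi}<1\;.\]
So the second factor in~(\ref{equ:prod}) is non-decreasing. The first factor
equals $\int_0^1\xi^{1-\theta}(\xi')^{\theta}d\theta$. Its partial derivative
is at least $1/2$ in $\xi$, and between $0$ and $1/2$ in $\xi'$. As
$|\bar h'|<1$, it is non-decreasing as well.
\end{proof}

\section{The Drift}
Our first main result is the following.

\begin{theo}\label{theo:drift}
For every odd $\ell\geq3$ one has $\vartheta(\ell)<-1/20$. Consequently
$\vartheta(\infty)\leq-1/20$.
\end{theo}

\subsection{Two identities.}
For a function $N$ on $(-\infty,w_*]$ define
\begin{align*}
\Dr_1(N)&=2\sum_{k\geq1}\bigl[N(\lambda^{-k}w_*)-N(0)\bigr]
 +2\sum_{k\geq1}\bigl[N(0)-N(-\alpha\lambda^{-k}w_*)\bigr]\\
&\qquad-2\sum_{k\geq0}N(-\alpha\lambda^kw_*)\;,\\
\Dr(N)&=N(w_*)-N(0)+\Dr_1(N)\;.
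\end{align*}
For all functions used below these series converge geometrically,
by~(\ref{equ:lin}) and $|h'(a)|<1$. Both functionals are linear. They are
also \emph{monotone} in the following sense: they are non-positive on any
$N$ with $N(0)=0$, $N\leq0$ for $w>0$ and $N\geq0$ for $w<0$.

\begin{lem}\label{lem:formula}
$\vartheta(\ell)=\Dr(V)$.
\end{lem}
\begin{proof}
On $J$ the variable $x^{1/\ell}$ ranges over $(w_*/\alpha,\alpha w_*)$.
Therefore
\begin{align*}
\mu(m=-2k-1)&=V(\lambda^{-k}w_*)-V(\lambda^{-k-1}w_*), && k\geq0,\\
\mu(m=2k)&=V(-\alpha\lambda^{k-1}w_*)-V(-\alpha\lambda^kw_*), && k\in\ZZ.
\end{align*}
Multiply by $-m$ and sum by parts.
\end{proof}

\begin{lem}\label{lem:cob}
Let $\Sigma(w)=c\log|w|+Y(w)$ for $w\leq w_*$, where $Y$ is continuous at
$0$ and $\Sigma(-\infty)=0$. Let $N(w)=\Sigma(\lambda w)-\Sigma(w)$, with
$N(0)=c\log\lambda$. Then $\Dr_1(N)=2\Sigma(w_*)+N(0)$.
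\end{lem}
\begin{proof}
The three sums in $\Dr_1(N)$ telescope to $Y(w_*)-Y(0)$,
$Y(0)-Y(-\alpha w_*)$ and $-\Sigma(-\alpha w_*)$. Hence
$\Dr_1(N)=2Y(w_*)+2c\log(\alpha w_*)=2\Sigma(w_*)+c\log\lambda$.
\end{proof}

\subsection{A conditional proof of Theorem~\ref{theo:drift}.}
The theorem reduces to the following statement.

\begin{prop}\label{prop:main}
If $W$ is almost logarithmic, then $\Dr(N_W)<-\frac1{20}N_W(w_*)$.
\end{prop}

\paragraph{Proof of Theorem~\ref{theo:drift}.}
Take the decomposition of Lemma~\ref{lem:split} and put
$c_1=N_{W_1}(0)/N_{\log}(0)$. The function $N_{W_1}-c_1N_{\log}$ is
non-positive for $w\geq0$ and non-negative for $w\leq0$. By monotonicity of
$\Dr$, and Proposition~\ref{prop:main} for $W=\log$,
\[ \Dr(N_{W_1})\leq c_1\Dr(N_{\log})<-\frac{c_1}{20}N_{\log}(w_*)
\leq-\frac1{20}N_{W_1}(w_*)\;.\]
Add Proposition~\ref{prop:main} for $W_0$, multiplied by $c$. This gives
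$\vartheta(\ell)=\Dr(V)<-V(w_*)/20=-1/20$. The claim about
$\vartheta(\infty)$ follows from Fact~\ref{fact:limit}. \qed

\subsection{Comparison with a coboundary.}
Put
\[ y(x)=\frac{x-q}{q'-x},\qquad S=\log|y|,\qquad P=S+S\circ h\;.\]

\begin{lem}\label{lem:P}
$P$ is a strictly increasing Pick function on $(0,T^3)$, and
$P(q')-P(q)=\log\lambda$.
\end{lem}
\begin{proof}
Since $h$ interchanges $q$ and $q'$,
\[ y(x)\,y(h(x))=\frac{h(x)-h(q')}{x-q'}\Big/\frac{h(x)-h(q)}{x-q}\;.\]
The right-hand side is positive and analytic on $(0,T^3)$. It equals
$|h'(q')|$ at $q'$ and $1/|h'(q)|$ at $q$, which gives the last claim.

The map $h$ sends $\CC_{(q,q')}$ into itself and preserves the hyperbolic
geodesic $(q,q')$. The distance to this geodesic is an increasing function
of $|\arg y|$. By the Schwarz lemma, $|\arg y(h(x))|\leq\arg y(x)$ when
$\Im x>0$. So the continuation $\log y+\log y\circ h$ of $P$ has non-negative
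imaginary part in the upper half-plane. A non-constant Pick function is
strictly increasing.
\end{proof}

Let $\iota$ be the M\"obius involution which fixes $a$ and interchanges $q$
and $q'$. It is given by $y(\iota x)y(x)=y(a)^2$.

\begin{lem}\label{lem:iota}
For $0<x<q$ one has $h^{-1}(x)<\iota x<h(x)$. For $q<x<a$ both inequalities
are reversed. Moreover, $T<\iota(0)<T^3$.
\end{lem}
\begin{proof}
We have $y(\iota x)=y(h(x))\,e^{P(a)-P(x)}$. The function $y$ maps
$(-\infty,q)$, $(q,q')$ and $(q',\infty)$ increasingly onto $(-1,0)$,
$(0,\infty)$ and $(-\infty,-1)$. By Lemma~\ref{lem:P},
\[ \begin{array}{ll}
q'<\iota x<h(x)\ \mbox{ on }(0,q),&\quad h(x)<\iota x<q'\ \mbox{ on }(q,a),\\
q<\iota x<h(x)\ \mbox{ on }(a,q'),&\quad h(x)<\iota x<q\ \mbox{ on }(q',T].
\end{array} \]
The first line gives the claims about $h$, and $\iota(0)\leq T^2q<T^3$. Now
use the second line at the point $h^{-1}(x)$ and apply the decreasing map
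$\iota$. This gives the claims about $h^{-1}$, and $\iota(0)>h^{-1}(0)=T$.
\end{proof}

\paragraph{A symmetric coordinate.}
Define
\[ \gamma=1-\frac{2a}{\iota(0)},\qquad z(x)=\frac{a-x}{a+\gamma x},\qquad
z_0=z(q),\qquad z_*=z(x_*)\;.\]
By Lemma~\ref{lem:iota} and Proposition~\ref{prop:real},
$-1/5<1-2\kappa<\gamma<1$. The coordinate $z$ maps $[0,\iota(0)]$
decreasingly onto $[-1,1]$ and turns $\iota$ into $z\mapsto-z$. Thus
$0<z_0<z_*<1$, $z(q')=-z_0$ and
\[ dS=\frac{2z_0\,dz}{z^2-z_0^2}\;.\]
For a Pick function $p$ on $(0,T^3)$ and $0<x<a$, put
\[ \Theta_p(z)=\frac{p(\iota x)-p(x)}{z},\qquad z=z(x)\;.\]
By (P2), $\Theta_p$ is non-decreasing on $(0,1)$. By Lemma~\ref{lem:P},
$\Theta_P(z_0)=z_0^{-1}\log\lambda$.

\begin{lem}\label{lem:key}
Let $W$ be almost logarithmic and let
$Q=-2z_0\;\pv\int_0^{z_*}\Theta_W\,dS$. Then
\[ \Dr(N_W)\leq N_W(w_*)+2\bigl[W(h^{-1}(x_*))-W(a)\bigr]
-\frac{Q}{\log\lambda}\;.\]
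\end{lem}
\begin{proof}
Define
\[ \tilde N(w)=W(h^{-1}(u(w)))-W(u(w)),\qquad
\Sigma(w)=\frac{z_0}{\log\lambda}\;\pv\int_0^{z(u(w))}\Theta_W\,dS\;.\]
By~(\ref{equ:lin}), $N_W-\tilde N$ has the form treated in
Lemma~\ref{lem:cob}, with $c=0$ and $Y=W\circ h^{-1}\circ u-W(a)$. So
\begin{equation}\label{equ:repair}
\Dr_1(N_W)=\Dr_1(\tilde N)+2\bigl[W(h^{-1}(x_*))-W(a)\bigr]\;.
\end{equation}

Let $w\leq w_*/\lambda$, $x=u(w)$, $z=z(x)$ and $\hat z=z(h^2(x))$. If $w>0$,
then $z_0<z<\hat z$. By Lemma~\ref{lem:iota},
\[ S(h^2(x))-S(x)=P(h(x))-P(x)\geq z\Theta_P(z)\geq\frac z{z_0}\log\lambda\;.\]
Using Lemma~\ref{lem:iota} again, then this bound, and then the monotonicity
of $\Theta_W$, we get
\[ \tilde N(w)\leq z\Theta_W(z)\leq
\frac{z_0\Theta_W(z)}{\log\lambda}\bigl[S(h^2(x))-S(x)\bigr]
\leq\Sigma(\lambda w)-\Sigma(w)\;.\]
If $w<0$, then $0<\hat z<z<z_0$. The function $S$ still increases on the way
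from $z$ to $\hat z$, and every inequality in the last two displays is
reversed.

The function $\Sigma$ satisfies the hypotheses of Lemma~\ref{lem:cob} with
$c\log\lambda=z_0\Theta_W(z_0)=\tilde N(0)=N_W(0)$. By that lemma and the
monotonicity of $\Dr_1$,
\[ \Dr_1(\tilde N)\leq2\Sigma(w_*)+N_W(0)=N_W(0)-Q/\log\lambda\;.\]
Together with~(\ref{equ:repair}) this is the claim.
\end{proof}

\section{Uniform Estimates}\label{sec:unif}
We write
\[ M=\ell(\lambda-1)\geq2L,\qquad\Lambda=\log(q'/q)\;.\]
After proving the real bounds, we show that $\log\lambda$ is at most, and $Q$
at least, an explicit multiple of $\Lambda^2$. The unknown $\Lambda$ then
cancels in Lemma~\ref{lem:key}.

\subsection{Proof of Proposition~\ref{prop:real}.}\label{sec:real}
Let $\eta=(1-w_*)/(1-1/\lambda)$. Since $1/T<a<T$, we have
$1/\lambda<w_*<1$ and $0<\eta<1$. By (P1) and $u(1)=0$, the function
$R(w)=u(w)/(1-w)$ is a positive Pick function on $(-\infty,\lambda)$.
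From~(\ref{equ:values}),
\[ \frac{R(1/\lambda)}{R(w_*)}=\frac\eta\kappa,\qquad
\frac{R'(1/\lambda)}{R(1/\lambda)}=\frac{1-M/T}{1-1/\lambda}\;.\]
Now (P1) gives
\begin{equation}\label{equ:three}
\eta\leq\kappa,\qquad\frac\lambda{\lambda+1}\leq\frac MT\leq1,\qquad
\eta\Bigl(\frac1\kappa-1\Bigr)\leq(1-\eta)\frac MT\;.
\end{equation}
The last inequality says that at $w_*$ the concave function $1/R$ lies below
its tangent line at $1/\lambda$.

\paragraph{Upper bound for $L$.}
By~(\ref{equ:three}), $T\leq\ell(\lambda-1/\lambda)=2\ell\sinh(2L/\ell)$;
compare~\cite{lscommon}, Section 2.2. For $\ell=3$ this gives
$\alpha^3<3\alpha^2$, so $\lambda<9$. For $\ell\geq5$ it gives
$10e^{-L}\sinh(2L/5)\geq1$. The left-hand side is less than $1$ at $L=5/2$
and decreases from there on, so $L<5/2$.

\paragraph{Lower bound for $\kappa$.}
Suppose that $\kappa\leq1/3$, and put $j=\ell(1-w_*)=\eta M/\lambda$. Then
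$j\geq\ell(1-3^{-1/\ell})$, which exceeds $0.91$ for $\ell=3$ and $0.98$ for
$\ell\geq5$. By~(\ref{equ:three}), $2\eta\leq(1-\eta)M/T$.

If $\ell=3$, this gives $\eta\leq1/3$ and $j\leq1-1/\lambda<8/9$, a
contradiction. If $\ell\geq5$, we use $M/T>1/2$ and get
\[ \frac52j\leq\frac{M^2}{\lambda T}=4\ell^2e^{-L}\sinh^2\frac L\ell
\leq100e^{-L}\sinh^2\frac L5<2.3\;.\]
(The maximum in $L$ is attained where $\tanh(L/5)=2/5$.) This is again a
contradiction.

\paragraph{Upper bound for $\kappa$.}
By (P1) for $R$,
\[ 1>|h'(a)|=\frac{w_*}\ell\Bigl(\frac1{1-w_*}-\frac{R'(w_*)}{R(w_*)}\Bigr)
\geq\frac{w_*}{\ell(1-w_*)(1+\eta/\lambda)}\;.\]
Hence
$1<\ell(\kappa^{-1/\ell}-1)(1+\kappa)\leq3(\kappa^{-1/3}-1)(1+\kappa)$. The
last expression decreases on $[1/3,1]$ and is less than $0.9$ at $3/5$. So
$\kappa<3/5$.

\paragraph{The remaining claims.}
Concavity of $1-e^{-x}$ gives $\eta\geq\log(1/\kappa)/(2L)$. Since
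$\eta\leq\kappa<3/5$, we get $2L>\frac53\log\frac53>0.85$. Finally, $R$ is
non-decreasing, so
\[ h(x_*)=T^2u(w_*/\lambda)\leq T^2R(1/\lambda)(1-w_*/\lambda)
=T(1+\eta/\lambda)\leq(1/\kappa+1/\lambda)a\;.\]
This proves Proposition~\ref{prop:real}. \qed

\subsection{Estimates in terms of $\Lambda$.}
\begin{lem}\label{lem:mult}
$\log\lambda\leq\sigma\Lambda^2$, where
$\displaystyle\sigma=\frac{1-\ell^{-2}}{12}+\frac1{4M^2}$.
\end{lem}
\begin{proof}
For a map $p$ and points $x_1,x_2$, consider the distortion
\[ p'(x_1)p'(x_2)\Bigl(\frac{x_1-x_2}{p(x_1)-p(x_2)}\Bigr)^2\;.\]
It is multiplicative under composition. For $h$ at $q,q'$ it equals
$\lambda$. For the $\ell$-th root at $q,q'$, the product formula for $\sinh$
shows that its logarithm is
\[ 2\log\frac{\sinh(\Lambda/2)}{\ell\sinh(\Lambda/2\ell)}
=2\sum_{n\geq1,\ \ell\nmid n}\log\Bigl(1+\frac{\Lambda^2}{4\pi^2n^2}\Bigr)
\leq\frac{1-\ell^{-2}}{12}\Lambda^2\;.\]

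It remains to consider $u$ at $w_1=(q/T)^{1/\ell}$ and
$w_2=(q'/T)^{1/\ell}<1$. By (P1), its distortion is the product of the means
of $Z$ and $1/Z$, where $Z(t)=(t-w_1)/(t-w_2)$, with respect to a probability
on $[\lambda,\infty)$. Since $w_2-w_1\leq\Lambda/\ell$, we have
$1\leq Z\leq r:=1+\Lambda/M$. By the Kantorovich inequality the product is at
most $(1+r)^2/(4r)\leq1+\Lambda^2/(4M^2)$.
\end{proof}

\begin{lem}\label{lem:gamma}
$\gamma\leq1/2$.
\end{lem}
\begin{proof}
Let $b=1-q/a$ and $b'=q'/a-1$. Then $0<b'<2$, because $q'<T<3a$. The relation
$z(q')=-z(q)$ means that $1/b-1/b'=2\gamma/(1+\gamma)$. Since $u$ is concave
and decreasing, $h$ is a concave function of $\log x$. Its values at
$q,a,q'$ then give $b'\log(1+b')\leq-b\log(1-b)$.

If $\gamma>1/2$, then $b<3b'/(3+2b')$, and so
\[ \Bigl(1+\frac23b'\Bigr)\log(1+b')<\log\frac{3+2b'}{3-b'}\;.\]
The left-hand side is at least $b'$, since $\log(1+b')\geq2b'/(2+b')$. The
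right-hand side minus $b'$ decreases on $[0,3/2]$, increases on $[3/2,2]$,
and is non-positive at $0$ and at $2$. This is a contradiction.
\end{proof}

\begin{lem}\label{lem:Q}
For every almost logarithmic $W$,
\[ Q\geq(1-2.4\,\eps)\Bigl(\frac56+\frac2{T^2-1}\Bigr)\Lambda^2\;.\]
\end{lem}
\begin{proof}
Write $Q=Q_1+Q_2$, where
\[ Q_1=-2z_0\;\pv\int_0^1\Theta_W\,dS,\qquad
Q_2=2z_0\int_{z_*}^1\Theta_W\,dS\;.\]

\emph{The term $Q_2$.} We have $qq'=a^2(1-z_0^2)/(1-\gamma^2z_0^2)\leq a^2$.
By Jensen's inequality,
\[ S(0)-S(x_*)=\int_{\log(q/x_*)}^{\log(q'/x_*)}\frac{dt}{e^t-1}
\geq\frac\Lambda{\sqrt{qq'}/x_*-1}\geq\frac\Lambda{T^2-1}\;.\]
On $(z_*,1)$ we have $z_0\Theta_W\geq z_0\Theta_W(z_0)\geq(1-\eps)\Lambda$.
Hence $Q_2\geq2(1-\eps)\Lambda^2/(T^2-1)$.

\emph{The term $Q_1$.} Substitute $s=(a-\gamma t)/(a+t)$ in
Definition~\ref{defi:log}. Since $x+t=(a+t)(1-sz)/(1+\gamma z)$, this gives
\[ \Theta_W(z)=\int_{-\gamma}^1\frac{2\tilde v(s)\,ds}{1-s^2z^2},
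\qquad|\tilde v-1|\leq\eps\;.\]
Let $A=\ath z_0$ and $A'=\ath(\gamma z_0)$, so that $\Lambda=2(A+A')$.
Integrating in $z$ by partial fractions,
\[ Q_1=\int_{-\gamma}^1\frac{8z_0A-8z_0^2\,s\ath s}{1-s^2z_0^2}\,
\tilde v(s)\,ds\;.\]
We have $\int_{-\gamma}^1z_0(1-s^2z_0^2)^{-1}ds=A+A'$. Also, for $0<\zeta<1$,
\[ \int_0^1\frac{\zeta^2s\ath s}{1-s^2\zeta^2}\,ds=\frac12\ath^2\zeta\;,\]
because on both sides the coefficient of $\zeta^{2n+2}$ is
$\frac1{2n+2}\sum_{k=0}^n\frac1{2k+1}$. We use this with $\zeta=z_0$ on
$[0,1]$. If $\gamma>0$, we rescale $[-\gamma,0]$ to $[0,1]$ and use it with
$\zeta=\gamma z_0$, together with
$\ath(\gamma s)\leq\gamma\ath s\leq\frac12\ath s$. In either case
\[ Q_1\geq8(1-\eps)A(A+A')-(1+\eps)\bigl(4A^2+2(A')^2\bigr)\;.\]

Put $r=A'/(A+A')$. Since $|A'|\leq|\gamma|A$ and $-1/5<\gamma\leq1/2$, we have
$-1/4\leq r\leq1/3$. The last bound becomes
\[ Q_1/\Lambda^2\geq(1+\eps)\bigl(1-\tfrac32r^2\bigr)-4\eps(1-r)\;.\]
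The right-hand side is concave in $r$, and it is at least $\frac56-2\eps$ at
both endpoints. Adding the bounds for $Q_1$ and $Q_2$ proves the lemma.
\end{proof}

\subsection{Proof of Proposition~\ref{prop:main}.}
By Proposition~\ref{prop:real}, and since $h^{-1}(x_*)<T<3a$,
\[ \tfrac{21}{20}N_W(w_*)+2\bigl[W(h^{-1}(x_*))-W(a)\bigr]\leq(1+\eps)B\;,\]
where
\[ B=\tfrac{21}{20}\bigl(2L+\log(3+1/\lambda)\bigr)+\log9\;.\]
By Lemmas~\ref{lem:key}, \ref{lem:mult} and~\ref{lem:Q}, it is enough to
check that
\begin{equation}\label{equ:final}
\rho\,\sigma B<\frac56+\frac2{T^2-1}=\coth L-\frac16,\qquad\mbox{where }\
\rho=\frac{1+\eps}{1-2.4\,\eps}\;.
\end{equation}
Here $\rho<1.057$ for $\ell=3$ and $\rho<1.001$ for $\ell\geq5$.

\paragraph{The case $L>5/2$.}
Then $\ell=3$, $L<3\log3$ and $\lambda>5.29$. Hence $M>12.8$,
$\sigma<0.0757$ and $B<10.34$. So $\rho\sigma B<0.828<5/6$.

\paragraph{The case $L\leq5/2$.}
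We have $\rho\sigma\leq1.001\bigl(\frac1{12}+\frac1{16L^2}\bigr)$. For
$\ell\geq5$ this follows from $M\geq2L$. For $\ell=3$ it follows from
$1-\ell^{-2}=8/9$ and $M\geq2L(1+L/3)\geq1.14\cdot2L$. Also $B<2.1L+3.653$.
Therefore
\[ \rho\sigma B\leq\beta(L):=0.1752L+0.3048+\frac{0.1314}L+\frac{0.2286}{L^2}\;.\]
The function $\beta$ is convex, $\beta(1.1)<0.81$ and $\beta(2.5)<0.832$. This
proves~(\ref{equ:final}) for $1.1\leq L\leq2.5$.

For $0.42<L<1.1$ we have $\coth L\geq1/L+L/4$. With $t=1/L\in[0.9,2.4]$,
\[ \beta(L)-\coth L+\tfrac16\leq0.4715-0.8686\,t+0.2286\,t^2\;.\]
This convex function of $t$ is less than $-0.1$ at both endpoints.
So~(\ref{equ:final}) holds in all cases. Proposition~\ref{prop:main} and
Theorem~\ref{theo:drift} are proved. \qed

\section{Fibonacci covering maps}
We return to the original orientation of the real line.

\begin{theo}\label{theo:wild}
Let $\ell\geq3$ be odd and let $g\in\Gl$ have Fibonacci combinatorics.
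\begin{enumerate}
\item The set of $x\in K_g$ with $\omega(x)\subset\omega(0)$ has Lebesgue
measure zero. Thus the post-critical set is not a wild attractor, either for
$g$ or for a circle covering from which $g$ is induced.
\item If $K_g$ contains no interval, then it has Lebesgue measure zero.
\end{enumerate}
\end{theo}

We need the Koebe principle for maps with negative Schwarzian
derivative~\cite{dmvs} and the following two results.

\begin{fact}[\cite{vsv}; for the second claim see also~\cite{lyu}]
\label{fact:vsv}
Let $f$ be a $C^3$ map of a compact interval with finitely many critical
points, all non-flat. Inflection points are allowed.
\begin{enumerate}
\item A critical point which is not in the basin of a periodic attractor has
a neighborhood $U$ such that $f^{n+1}$ has negative Schwarzian derivative at
each of its non-critical points $x$ with $f^n(x)\in U$.
\item For almost every $x$, the set $\omega(x)$ is a periodic orbit, a finite
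union of intervals, or the $\omega$-limit set of a recurrent critical point.
\end{enumerate}
\end{fact}

\subsection{Induced dynamics.}
Let $g_{-1}$ and $g_0$ be the branches of $g$ on $I^{-1}$ and $I^0$. Define
$g_{n+1}=g_{n-1}\circ g_n$ on its maximal domain $D_{n+1}$, with
$D_{-1}=I^{-1}$ and $D_0=I^0$. Each $g_n$ is an increasing homeomorphism of
$D_n$ onto $I$. For $n\geq0$ we have $0\in D_n$ and
$\overline{D_{n+1}}\subset D_n$. Put $c_n=g_n(0)$. The branches of
${\cal R}^ng$ are restrictions of $g_n$ and $g_{n-1}$, rescaled by $c_n$.

\paragraph{The Markov partition.}
Let $D'_{n+1}=g_n(D_{n+2})$. This is the domain of $g_n\circ g_{n-1}$, and it
contains $c_n$. The map $g_n$ sends the pair $(D_{n+2},D'_{n+2})$ onto
$(D'_{n+1},D_{n+1})$. The intervals $D_1\subset I^0$ and $D'_1\subset I^{-1}$
are separated by a closed interval of escaping points. By induction, so are
$D_{n+1}$ and $D'_{n+1}$. Moreover $c_n\notin\overline{D_{n+1}}$, and the
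signs of $c_n$ alternate. The formula $g_{n+1}=g_{n-1}\circ g_n$ then shows,
again by induction, that
\begin{equation}\label{equ:cv}
\mbox{the critical values of $g_n$ are $0$ and $c_{n-2},c_{n-4},\dots$}
\end{equation}
(with non-negative indices only).

For $n\geq0$ let $X_{n-2}$ be the endpoint of $D_n$ whose sign is opposite to
that of $c_n$. Let $J_n$ be the open interval between $X_{n-2}$ and $X_n$, and
let $J_{-1}=I^{-1}$. The point $g_n(X_n)$ is the endpoint of $D'_{n+1}$ which
faces $D_{n+1}$. So for $n\geq0$ the image $g_n(J_n)$ is the union of three
sets: the component of $I\setminus\{0\}$ which contains $J_n$, the segment
between $0$ and $X_{n-1}$, and an interval of escaping points beyond
$X_{n-1}$.

\begin{lem}\label{lem:conv}
As $n\to\infty$, we have $c_n/c_{n+1}\to\tau$ and $X_n/c_n\to X$. The maps
$g_n(c_nx)/c_n$ are eventually defined on any compact subset of
$(\tau^2X,\tau x_0)$ and converge there uniformly to $\phi$.
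\end{lem}
\begin{proof}
The first claim holds because $c_{n+1}/c_n=({\cal R}^ng)(1)\to H_\ell(1)=1/\tau$.

For $H_\ell$ in place of $g$, the $k$-th composition is an analytic
homeomorphism onto the range of $H_\ell$, and it equals
$\tau^{-k}\phi\tau^k$ near $0$. So, for a compact
$Z\subset(\tau^2X,\tau x_0)$ and $k$ large, it is defined on $\tau^{-k}Z$ and
equals $\tau^{-k}\phi\tau^k$ there. The same composition of the branches of
${\cal R}^ng$ is a restriction of the rescaled $g_{n+k}$. The last claim now
follows from Fact~\ref{fact:conv}.

Applied to $D_{n+2}$, the last claim gives $X_n/c_n\leq X+o(1)$. It follows
that
\[ g_n(X_n)/c_n\geq X_{n-1}/c_n\geq\tau X-o(1)=\phi(X)-o(1)\;.\]
Hence $X_n/c_n\geq X-o(1)$.
\end{proof}

In particular, the intervals $J_n$, $n\geq-1$, cover $K_g\setminus\{0\}$. Call
a transition $n\to k$ \emph{allowed} if $n=-1$, or $k\equiv n\pmod2$, or
$k>n$. For each allowed transition put ${\cal T}=g_n$ on
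$J_n\cap g_n^{-1}(J_k)$. This interval is mapped onto $J_k$. All other points
of $J_n$ escape, except for the zero of $g_n$. Define the \emph{level}
$k_j(x)$ by ${\cal T}^j(x)\in J_{k_j(x)}$, and set $k_j(x)=-2$ if
${\cal T}^j(x)$ is undefined.

Let $\hat J_k$ be the interval between $0$ and $c_{k-1}$ for $k\geq1$. For
$k=-1,0$ let it be the component of $I\setminus\{0\}$ which contains $J_k$.
By~(\ref{equ:cv}), for every allowed transition $g_n^{-1}$ maps $\hat J_k$
diffeomorphically into $\hat J_n$. Indeed, for $n\geq0$ the preimage lies in
$J_n$ if $k\equiv n$, and between $0$ and the zero of $g_n$ otherwise. By
Lemma~\ref{lem:conv}, $\hat J_k$ contains a neighborhood of $J_k$ whose
relative size is bounded below independently of $k$.

\subsection{The random walk.}
\begin{prop}\label{prop:walk}
Suppose that, after a $C^3$ change of coordinate on $\overline I$, the
branches of $g$ have negative Schwarzian derivative off their critical points.
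Then $K_g$ has measure zero.
\end{prop}
\begin{proof}
The change of coordinate alters distortion by a bounded factor, which tends to
$1$ on small intervals. So the Koebe principle applies, and all branches of
all iterates of $\cal T$ have distortion at most some constant $C$.

\emph{Jumps towards $0$.} We claim that there are $C_1$ and $\theta<1$ with
\begin{equation}\label{equ:tail}
|\{x\in J_n:k_1(x)\geq n+r\}|\leq C_1\theta^r|J_n|\qquad(n\geq-1,\ r\geq0)\;.
\end{equation}
Let $Y_{n,k}$ be the preimage under $g_n$ of the segment between $X_{k-2}$ and
$X_{k-1}$. Then $Y_{n,k}=g_{n+1}(Y_{n+2,k})$. When $n$ and $k-n$ are large,
$Y_{n+2,k}/c_{n+2}$ lies in a prescribed neighborhood of $x_0$. Near $x_0$ the
maps $g_{n+1}(c_{n+2}x)/c_n$ converge to $G$. By~(\ref{equ:cv}) they have no
critical points there, so by the Koebe principle their derivatives on a small
neighborhood are close to $G'(x_0)=1/\lambda$. Thus
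\[ |Y_{n,k}|/|c_n|\leq\theta^2\,|Y_{n+2,k}|/|c_{n+2}| \]
for some $\theta<1$. Iterating this gives~(\ref{equ:tail}) for large $n$. The
finitely many remaining $n$ follow from the same relation between the sets
$Y_{n,k}$.

\emph{Negative drift at deep levels.} Let
$\Delta_p=-\sum_{i<p}m\circ\Phi^i$. By the ergodic theorem and
Theorem~\ref{theo:drift}, $\Delta_p/p\to\vartheta(\ell)<0$ in $L^1(J)$. Denote
Lebesgue averages by brackets, and fix $p$ so that
\[ C\langle\Delta_p^+\rangle_J-C^{-1}\langle\Delta_p^-\rangle_J<-2\;.\]
By Lemma~\ref{lem:conv}, for almost every $x\in J$ we have
$k_p(c_nx)-n=\Delta_p(x)$ once $n$ is large. By~(\ref{equ:tail}) and bounded
distortion, the averages of $((k_p-n)^+)^2$ over $J_n$ are bounded. So the
averages of $(k_p-n)^+$ converge, and Fatou's lemma applies to $(k_p-n)^-$.
Hence there is $n_0$ such that
\[ C\langle(k_p-n)^+\rangle_{J_n}-C^{-1}\langle(k_p-n)^-\rangle_{J_n}\leq-1
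\qquad(n\geq n_0)\;.\]

\emph{Conclusion.} Take normalized Lebesgue measure on one of the intervals
$J_n$ as the probability. By bounded distortion, the expectation of
$k_{j+p}-k_j$ given $k_0,\dots,k_j$ is at most $-1$ whenever $k_j\geq n_0$. The
levels are bounded below. So, from any moment on, the sequence $(k_{ip})$ drops
below $n_0$ within a finite expected time. Thus, almost surely, $k_j<n_0$ for
infinitely many $j$.

Every $J_n$ contains an interval on which $\cal T$ is undefined, namely one
which $g_n$ maps next to an endpoint of $I$. So whenever $k_j<n_0$, the
conditional probability that $k_{j+1}=-2$ is bounded below by a positive
constant. Hence almost every orbit of $\cal T$ is finite. A point of $K_g$ with
a finite orbit is a preimage of $0$, and there are countably many of these.
\end{proof}

\paragraph{Proof of Theorem~\ref{theo:wild}.}
The map $f(x)=g(x^\ell)^{1/\ell}$ is $C^3$, with a single critical point $0$,
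which is non-flat, recurrent and not periodic. Restrict $f$ to slightly smaller
closed intervals and extend it to a $C^3$ interval map with finitely many
non-flat critical points. Fact~\ref{fact:vsv} then applies.

Let $\tilde g$ be the first return map which becomes ${\cal R}^Ng$ after
rescaling. Its range shrinks to $0$ as $N\to\infty$. The diffeomorphism
$g_0^{1/\ell}$ conjugates each branch of $\tilde g$ to an iterate of $f$ whose
last step starts near $0$. By the first claim of Fact~\ref{fact:vsv}, these
iterates have negative Schwarzian derivative when $N$ is large. So
$K_{\tilde g}$ has measure zero by Proposition~\ref{prop:walk}.

The two domains of $\tilde g$, together with their images before the return,
form an open neighborhood of $\omega(0)$. This neighborhood meets the range of
$\tilde g$ only in those two domains. An orbit attracted to $\omega(0)$
eventually stays in it, and therefore enters $K_{\tilde g}$. Preimages of null
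sets are null, so the first claim follows. The same argument applies to a
circle covering of which $\tilde g$ is a first return map.

Now suppose that $K_g$ contains no interval. Then its points are determined by
their itineraries, so only countably many of them are attracted to periodic
orbits. By the second claim of Fact~\ref{fact:vsv}, almost every $x\in K_g$ has
$\omega(x)=\omega(0)$. By the first part of the theorem, $K_g$ has measure
zero. \qed

\end{document}
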